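\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newcommand{\lbox}{\mathrm{lbox}}
\newcommand{\eps}{\varepsilon}

\title{Sharp asymptotics for local boxicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{local boxicity} of a graph is the least $d$ such that it is the intersection graph of boxes, each bounded in at most $d$ dimensions and equal to $\mathbb R$ in the others. Esperet and Lichev proved that the largest local boxicity of a graph of maximum degree $\Delta$ is $\Theta(\Delta)$. We show that it is $(\frac12+o(1))\Delta$. More generally, we find its asymptotic value for $n$-vertex graphs whenever $\Delta=\Delta(n)\to\infty$, and we obtain the same formula for binomial random graphs. We also prove that the largest local boxicity of a graph with $m$ edges is $\Theta(\sqrt m/\log m)$, and that of a graph of Euler genus $g$ is $\Theta(\sqrt g/\log g)$, and we determine both leading constants. This solves two problems of Esperet and Lichev.
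\end{abstract}

\maketitle

\section{Introduction}

A \emph{box representation} of a graph $G$ assigns to each vertex a product of real intervals, all products having the same dimension, so that two vertices are adjacent exactly when their boxes meet. The least possible dimension is the \emph{boxicity} of $G$, defined by Roberts~\cite{Rob}. A box is \emph{$d$-local} if at most $d$ of its intervals are bounded and the others are equal to $\mathbb R$. Following Bl\"asius, Stumpf and Ueckerdt~\cite{BSU}, the \emph{local boxicity} $\lbox(G)$ is the least $d$ for which $G$ has a representation by $d$-local boxes, with no restriction on the dimension.

Both parameters are bounded in terms of the maximum degree $\Delta$. For boxicity, the optimal bound $O(\Delta\log\Delta)$ was recently obtained by Groenland, Montgomery, Nenadov and Sauermann~\cite{GMNS}, after work of F\"uredi and Kahn~\cite{FK} and of Scott and Wood~\cite{SW}. For local boxicity, Majumder and Mathew~\cite{MM} gave the bound $2^{O(\log^*\Delta)}\Delta$. Esperet and Lichev~\cite{EL} reduced it to $O(\Delta)$, with an unspecified constant, and they report a later proof of the same bound by Majumder and Mathew. They also showed that for $\Delta=O(n^{1-\eps})$, almost all $n$-vertex graphs of maximum degree $\Delta$ have local boxicity at least $\eps\Delta/21$. Here and below, $\log$ is the binary logarithm, and \emph{almost all} refers to a proportion of the labelled $n$-vertex graphs in question that tends to $1$ as $n\to\infty$.

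Our first result identifies the correct constant.

\begin{theorem}\label{thm:main}
Every graph of maximum degree $\Delta\ge2$ has local boxicity at most
\[
\frac\Delta2+O\Big(\frac{\Delta}{(\log\Delta)^{1/3}}\Big).
\]
For every fixed $\Delta$, almost all graphs of maximum degree at most $\Delta$ have local boxicity at least $\Delta/2$.
\end{theorem}

The answer changes when $\Delta$ is polynomial in the number of vertices, and we determine it throughout. Let $h(p)=-p\log p-(1-p)\log(1-p)$ be the binary entropy function, and set
\[
\lambda(n,\Delta)=\frac{n}{2\log n}\cdot h\big(\min\{\tfrac\Delta n,\tfrac12\}\big).
\]

\begin{theorem}\label{thm:all}
Let $\Delta=\Delta(n)<n$ be an integer tending to infinity with $n$. Every $n$-vertex graph of maximum degree at most $\Delta$ has local boxicity at most $(1+o(1))\lambda(n,\Delta)$, and almost all of them have local boxicity at least $(1-o(1))\lambda(n,\Delta)$.
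\end{theorem}

For instance, if $\Delta=n^{\alpha+o(1)}$ with $0\le\alpha<1$, then $\lambda(n,\Delta)=(\frac{1-\alpha}2+o(1))\Delta$. In the remaining range $\Delta=n^{1-o(1)}$, the upper bound comes from covering the complement by complete bipartite graphs, and is essentially due to Krapivin, Przybocki, Sanhueza-Matamala and Subercaseaux~\cite{KPSS}. All our lower bounds follow from a counting theorem, proved in Section~\ref{sec:count}. The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:all} are proved in Section~\ref{sec:deg}.

\medskip

We next consider the binomial random graph $\mathcal G(n,p)$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$. It was shown in~\cite{EL} that the local boxicity is a.a.s.\ $\Theta(np)$ when $1-\eps\le np\le n^{1-\eps}$, with constants depending on $\eps$.

\begin{theorem}\label{thm:gnp}
If $p\le\frac12$ and $np\to\infty$, then $G\in\mathcal G(n,p)$ a.a.s.\ satisfies
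\[
\lbox(G)=(1+o(1))\frac{n\,h(p)}{2\log n}.
\]
\end{theorem}

Theorem~\ref{thm:gnp} is proved in Section~\ref{sec:gnp}.

\medskip

For graphs with $m$ edges, the bounds in~\cite{EL} are $\Omega(\sqrt m/\log m)$ and $O(\sqrt m)$. For graphs of Euler genus $g$, they are $\Omega(\sqrt g/\log g)$ and $O(\sqrt g)$. Closing these gaps are the two problems left open there. We show in Section~\ref{sec:edges} that the lower bounds have the right order, and we find the constants. Let
\[
\gamma=\max_{0<p\le1}\frac{h(p)}{\sqrt p}\approx1.62 .
\]

\begin{theorem}\label{thm:edges}
The largest local boxicity of a graph with $m$ edges is $(\sqrt2\,\gamma+o(1))\frac{\sqrt m}{\log m}$.
\end{theorem}

\begin{theorem}\label{thm:genus}
The largest local boxicity of a graph of Euler genus at most $g$ is $(\sqrt6\,\gamma+o(1))\frac{\sqrt g}{\log g}$.
\end{theorem}

\section{Preliminaries}

\subsection{Local boxicity}

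We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$, and $N[W]$ for $\bigcup_{v\in W}N[v]$.

We build representations one dimension at a time. An \emph{axis} of $G$ consists of a set $U\subseteq V(G)$, called its \emph{support}, and a bounded interval for each vertex of $U$, such that adjacent vertices of $U$ have intersecting intervals. Single points are allowed as intervals. The axis \emph{separates} two vertices if both lie in $U$ and their intervals are disjoint. In a family of axes, the \emph{load} of a vertex is the number of supports containing it. By mapping the vertices outside each support to $\mathbb R$, we see that $\lbox(G)\le d$ if and only if the non-edges of $G$ can be separated by a family of axes with all loads at most $d$.

An axis of an induced subgraph of $G$ is an axis of $G$. If $A$ and $B$ are disjoint and no edge joins them, then placing $A$ at $0$ and $B$ at $1$ gives an axis separating all pairs in $A\times B$. We denote it by $(A\mid B)$. We use the following result to bound error terms.

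\begin{theorem}[\cite{EL}]\label{thm:EL}
Graphs of maximum degree at most $\Delta$, where $\Delta\ge1$, have local boxicity $O(\Delta)$.
\end{theorem}

\subsection{Probabilistic preliminaries}

We need Chernoff's inequality and the Lov\'asz Local Lemma, see~\cite{AS,JLR}.

\begin{lemma}\label{lem:chernoff}
If $X$ is binomial with mean $\mu$ and $0\le\delta\le1$, then $\mathbb P(X\ge(1+\delta)\mu)\le e^{-\delta^2\mu/3}$.
\end{lemma}

\begin{lemma}\label{lem:LLL}
Consider finitely many events, each of probability at most $p$ and mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.
\end{lemma}

\subsection{Entropy and complete bipartite graphs}

Recall that for $1\le j<N$,
\begin{equation}\label{eq:binom}
\frac{2^{Nh(j/N)}}{\sqrt{8j}}\le\binom Nj\le2^{Nh(j/N)}.
\end{equation}
Since $h(p)=O(\sqrt{p(1-p)})$, it follows that
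\begin{equation}\label{eq:sqrt}
\log\binom{a+b}{a}=O(\sqrt{ab}).
\end{equation}

For a vertex $v$ and a set $B$ of vertices, let $H(v,B)=|B|\,h(|N[v]\cap B|/|B|)$, with $H(v,\varnothing)=0$. By concavity of $h$, any pairwise disjoint subsets $B_1,\dots,B_k$ of $B$ satisfy
\begin{equation}\label{eq:super}
H(v,B_1)+\dots+H(v,B_k)\le H(v,B).
\end{equation}
Concavity also shows that $Nh(j/N)$ is non-decreasing in $N$. Hence, if $|B|\le N$ and $|N[v]\cap B|\le\kappa$, then
\begin{equation}\label{eq:mono}
H(v,B)\le Nh\big(\min\{\tfrac\kappa N,\tfrac12\}\big)=O(\kappa^{3/4}N^{1/4}).
\end{equation}

The next lemma is a version of a construction of Lupanov and Nechiporuk; see~\cite{KPSS} for its history and for closely related statements.

\begin{lemma}\label{lem:blocks}
Let $b>0$, and let $B_1,\dots,B_k$ be disjoint vertex sets of size at most $\beta$, called blocks. For each vertex $v$, let $R(v)$ be a union of blocks. Then all non-edges $uv$ with $u\in R(v)$ can be separated so that each vertex $v$ has load at most
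\[
\frac1b\sum_{B_i\subseteq R(v)}H(v,B_i)+k+2\beta^32^b.
\]
\end{lemma}

\begin{proof}
Fix a block $B$ and an order on it. For each $v$ with $B\subseteq R(v)$, scan $B$ and cut it into consecutive segments, ending the current segment $I$ as soon as $H(v,I)\ge b$ or $B$ is exhausted. By~\eqref{eq:super} there are at most $1+H(v,B)/b$ segments. We say that $v$ \emph{uses} the sets $I\setminus N[v]$, where $I$ ranges over its segments. For each set $J$ used by some vertex, take the axis $(A_J\mid J)$, where $A_J$ is the set of vertices using $J$. These axes separate all non-edges $uv$ with $u\in B\subseteq R(v)$.

It remains to check that at most $2\beta^32^b$ subsets of $B$ are used. There are at most $\beta^2$ possible segments $I$. Let $I'$ be $I$ without its last vertex, so that $H(v,I')<b$. There are at most $\beta$ choices for the size of $N[v]\cap I'$, then at most $2^b$ choices for this set by~\eqref{eq:binom}, and two choices for whether the last vertex lies in $N[v]$. Taking the axes of all blocks together proves the lemma.
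\end{proof}

\subsection{Counting orthants}

Let $P$ be a finite family of points of $(\mathbb R\cup\{-\infty\})^D$, where $D\ge1$. We write $p<z$ (respectively $p\le z$) if the inequality holds in every coordinate. A point $z\in(\mathbb R\cup\{+\infty\})^D$ is a \emph{corner} of $P$ if for every $i$ with $z_i$ finite there is a \emph{witness} $p\in P$ such that $p_i=z_i$ and $p_j<z_j$ for all $j\ne i$. The \emph{depth} of $z$ is the number of points $p\in P$ with $p<z$.

Corners of depth $0$ correspond to maximal empty orthants. For fixed $D$, their number is known to be $O(|P|^{\lfloor D/2\rfloor})$, see~\cite{KRSV}. We need a weighted version with explicit dependence on $D$. Its proof combines the polyhedron of Bayer, Peeva and Sturmfels~\cite{BPS}, Seidel's proof of the asymptotic upper bound theorem~\cite{Sei}, and the sampling argument of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:corners}
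Suppose that for each $i\in[D]$, fewer than $s_i$ points of $P$ have a finite $i$-th coordinate, where $s_i$ is an integer, and that these coordinates are distinct. Then for every integer $k\ge0$, the number of corners of depth at most $k$ is at most
\[
\big(2e(1+k/D)\big)^D\sqrt{s_1\cdots s_D}.
\]
\end{lemma}

\begin{proof}
We first count corners of depth $0$. In coordinate $i$, replace the finite values by their ranks and $+\infty$ by $s_i$. Add to $P$, for each $i$, a point equal to $s_i$ in coordinate $i$ and to $-\infty$ elsewhere. Each corner $z$ of depth $0$ now has a witness $p^i$ for every $i\in[D]$. This witness is determined by $z_i$, which has at most $s_i$ possible values. Every point $p$ other than $p^1,\dots,p^D$ has $p_j\ge z_j+1$ for some $j$.

Let $\tau$ be large, and put $x(p)=(\tau^{p_1},\dots,\tau^{p_D})$, where $\tau^{-\infty}=0$. Let
\[
Q=\{y\in\mathbb R^D:\langle y,x(p)\rangle\ge1\text{ for all }p\in P\}.
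\]
The matrix $(\tau^{p^i_j-z_j})_{i,j}$ tends to the identity as $\tau\to\infty$. So $x(p^1),\dots,x(p^D)$ form a basis, and the solution $y=y(z)$ of the equations $\langle y,x(p^i)\rangle=1$ satisfies $y_j\ge\frac12\tau^{-z_j}$ for all $j$. Every other point $p$ then has $\langle y,x(p)\rangle\ge\tau/2>1$. Thus $y(z)$ lies in $Q$ and determines the set of witnesses of $z$. It therefore determines $z$, which is their coordinatewise maximum.

Choose $c\in\mathbb R^D$ outside finitely many hyperplanes, so that for every corner $z$ of depth $0$ the expansion $c=\sum_i\mu_ix(p^i)$ has no zero coefficient. Let $A(z)=\{i:\mu_i<0\}$. For $y'\in Q$ we have
\[
\langle c,y'-y(z)\rangle=\sum_i\mu_i\big(\langle y',x(p^i)\rangle-1\big).
\]
Hence $y(z)$ is the unique minimizer of $\langle c,\cdot\rangle$ on the face of $Q$ where the constraints of the points $p^i$, $i\in A(z)$, are tight. It is also the unique maximizer on the face where those with $i\notin A(z)$ are tight. So a corner with $A(z)=A$ is determined by $(z_i)_{i\in A}$, and also by $(z_i)_{i\notin A}$. The number of such corners is at most
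\[
\min\Big\{\prod_{i\in A}s_i,\ \prod_{i\notin A}s_i\Big\}\le\sqrt{s_1\cdots s_D}.
\]
In total there are at most $2^D\sqrt{s_1\cdots s_D}$ corners of depth $0$.

For $k\ge1$, keep each point of the original family independently with probability $\pi=D/(D+k)$. A corner $z$ of depth at most $k$ is a corner of depth $0$ of the sample if its witnesses are kept and all points $p<z$ are discarded. This has probability at least $\pi^D(1-\pi)^k\ge(\pi/e)^D$. The bound for depth $0$ applies to every sample, and the lemma follows by taking expectations.
\end{proof}

\section{Counting graphs of small local boxicity}\label{sec:count}

As in~\cite{KMM,EL}, our lower bounds come from counting. Writing down an axis with $s$ vertices takes about $\log(n/s)+2\log s$ bits per vertex: the first term for the support, and the second for the two endpoints. We show that if the graph does not have too many edges, then the cost of the endpoints can be halved. The total becomes $\log n$, whatever the value of $s$. To achieve this, we enlarge the boxes until Lemma~\ref{lem:corners} applies to them, while creating few new edges.

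\begin{theorem}\label{thm:count}
Let $n,d,m$ be positive integers with $d\le n/2$. The number $\mathcal N$ of graphs on $[n]$ with at most $m$ edges and local boxicity at most $d$ satisfies
\[
\log\mathcal N\le dn\log n+O\Big(dn(\log n)^{2/3}+(\log n)^{1/6}\sqrt{mdn\log(2n/d)}\Big).
\]
\end{theorem}

\begin{proof}
Set $\rho=(\log n)^{-1/3}$, $k=\lceil4d\ln(2n/d)/\rho\rceil$ and $x=nk$. Let $G$ be one of the graphs to be counted, and let $(B_v)_{v\in[n]}$ be a $d$-local box representation of $G$ whose axes have non-empty supports $U_1,\dots,U_\ell$. Then $\sum_i|U_i|\le dn$. We may assume that the intervals of each axis are closed and that their endpoints are distinct elements of $[2n]$.

Let $J(v)=\{i:v\in U_i\}$. A \emph{$v$-box} is a product of $\ell$ non-empty closed intervals, possibly unbounded on either side, whose $i$-th interval is $\mathbb R$ for all $i\notin J(v)$. Observe that a non-empty box $\prod_i[l_i,r_i]$ meets the $v$-box $\prod_i[a_i,b_i]$ if and only if
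\begin{equation}\label{eq:dom}
(l_i,-r_i)_{i\in J(v)}\le(b_i,-a_i)_{i\in J(v)}.
\end{equation}
When $v$ is fixed, we call the left-hand side the \emph{point} of the first box, and the right-hand side the \emph{apex} of the $v$-box. Both have $2|J(v)|\le2d$ coordinates. For a $v$-box $Q$, let $F(v,Q)$ be the set of vertices $u\notin N[v]$ such that $B_u$ meets $Q$. The following is a standard net argument~\cite{HW}.

\begin{claim}\label{cl:net}
Some set $S$ of at most $2\rho n$ vertices meets every set $F(v,Q)$ of size at least $k$.
\end{claim}

Fix $v$. By~\eqref{eq:dom}, the set of boxes $B_u$ meeting $Q$ is determined by at most $2d$ of its members, one with a largest value in each coordinate. So there are at most $\sum_{j\le2d}\binom nj\le(2n/d)^{2d}$ sets $F(v,Q)$. Put each vertex in $S$ independently with probability $\rho$. The probability that $S$ misses some $F(v,Q)$ of size at least $k$, for some $v$, is at most
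\[
n(2n/d)^{2d}e^{-\rho k}\le n(2n/d)^{-2d}\le\tfrac1{4n}.
\]
As $\mathbb P(|S|>2\rho n)\le\frac12$, Claim~\ref{cl:net} follows.

\medskip

List the vertices as $v_1,\dots,v_n$, with $S$ first and with both $S$ and its complement in increasing order. We define $v$-boxes $B'_v\supseteq B_v$ in this order. For $v\in S$ let $B'_v=B_v$. For $v=v_j\notin S$, the finite endpoints of $B'_v$ will be odd multiples of $2^{-j}$.

Let $v=v_j\notin S$, and let $P_v$ be the family of points of the \emph{earlier boxes} $B'_{v_1},\dots,B'_{v_{j-1}}$. The finite endpoints of these boxes and of $B_v$ are multiples of $2^{-(j-1)}$. We may therefore add $2^{-j}$ to every coordinate of the apex of $B_v$ without meeting any further earlier box. Call the result $z$, and treat its coordinates one after the other. For coordinate $i$, consider the points $p\in P_v$ with $p_i>z_i$ and $p_{i'}\le z_{i'}$ for all $i'\ne i$. If there is none, raise $z_i$ to $+\infty$. Otherwise, take the one with least $p_i$ and raise $z_i$ to $p_i-2^{-j}$. Let $B'_v$ be the $v$-box whose apex is the final $z$. By construction:
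\begin{enumerate}
\item[(a)] $B'_v$ and $B_v$ meet the same earlier boxes, say $k_v$ of them;
\item[(b)] $z+(2^{-j},\dots,2^{-j})$ is a corner of $P_v$ of depth $k_v$.
\end{enumerate}
The witnesses in (b) are the points selected in the process.

In each of the two coordinates associated with $i\in J(v)$, fewer than $|U_i|$ points of $P_v$ are finite. Their values are distinct, as they are either distinct integers or have distinct denominators. So Lemma~\ref{lem:corners} applies. Since $(2e(1+k_v/D))^D$ increases with $D$, once the supports, the earlier boxes and $k_v$ are given, the number of possibilities for $B'_v$ is at most
\begin{equation}\label{eq:choices}
\Big(2e\Big(1+\frac{k_v}{2d}\Big)\Big)^{2d}\prod_{i\in J(v)}|U_i|.
\end{equation}
This also holds if $J(v)=\varnothing$, as there is then only one $v$-box.

Let $G'\supseteq G$ be the intersection graph of the boxes $B'_v$.

\begin{claim}\label{cl:few}
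At most $x$ edges of $G'$ are not edges of $G$.
\end{claim}

Let $uv$ be such an edge, with $u$ before $v$. By (a), or trivially if $v\in S$, the box $B'_u$ meets $B_v$. So $u\notin S$ and $v\in F(u,B'_u)$. By (a) applied to $u$, the set $F(u,B'_u)$ is disjoint from $S$. It thus has fewer than $k$ elements, which proves Claim~\ref{cl:few}.

\medskip

In particular $\sum_{v\notin S}k_v\le m+x$. The graph $G$ is now determined by the following successive choices.
\begin{itemize}
\item The sequence of sizes $|U_i|$: at most $2^{dn}$ choices.
\item The supports: at most $\prod_i(en/|U_i|)^{|U_i|}$ choices.
\item The set $S$ and its boxes: at most $2^n(2n)^{4\rho dn}$ choices.
\item The integers $k_v$: at most $\binom{m+x+n}{n}$ choices.
\item The remaining boxes $B'_v$: at most $\big(2e(1+\frac{m+x}{2dn})\big)^{2dn}\prod_i|U_i|^{|U_i|}$ choices, by~\eqref{eq:choices} and the inequality of arithmetic and geometric means.
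\item The subgraph $G$ of $G'$: at most $\binom{m+x}{x}$ choices, since at most $m$ edges are kept and at most $x$ are deleted.
\end{itemize}
The factors $|U_i|^{|U_i|}$ cancel. Using~\eqref{eq:sqrt} and $\log(1+y)=O(\sqrt y)$, we get
\[
\log\mathcal N\le dn\log n+O\big(\rho dn\log n+\sqrt{dn(m+x)}+\sqrt{mx}\big).
\]
The theorem follows, since $dn\le x=O(dn\log(2n/d)/\rho)$.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $\mathcal C_n$ be a set of graphs on $[n]$ with at most $m$ edges, where $1\le m=m(n)\le n^2/2$. Suppose that $\Lambda=\log|\mathcal C_n|$ is $\Omega(m\log(n^2/m))$. Then almost all graphs of $\mathcal C_n$ have local boxicity at least $(1-o(1))\frac{\Lambda}{n\log n}$.
\end{corollary}

\begin{proof}
Fix $\eps\in(0,1)$ and let $d=\lfloor(1-\eps)\Lambda/(n\log n)\rfloor$. Note that $d\le n/2$ and $\Lambda\to\infty$. We show that $o(2^\Lambda)$ graphs of $\mathcal C_n$ have local boxicity at most $d$. If $d=0$, there is at most one such graph. If $d\ge1$, then $dn=\Omega(\Lambda/\log n)=\Omega(m/\log n)$, and so
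\[
m\log(2n/d)\le m\big(\log(n^2/m)+\log\log n+O(1)\big)=O(\Lambda\log\log n).
\]
As $dn\le\Lambda/\log n$, the error term in Theorem~\ref{thm:count} is $O(\Lambda(\log n)^{-1/3}\sqrt{\log\log n})$. Hence $\log\mathcal N\le(1-\eps+o(1))\Lambda$.
\end{proof}

Liebenau and Wormald~\cite{LW} proved that for $1\le\Delta\le n-2$ with $\Delta n$ even, the number of $\Delta$-regular graphs on $[n]$ is
\[
(e^{1/4}+o(1))\binom{n-1}{\Delta}^{n}\binom{n(n-1)/2}{\Delta n/2}\Big/\binom{n(n-1)}{\Delta n}.
\]
By~\eqref{eq:binom}, its logarithm is at least $\binom n2h(\frac{\Delta}{n-1})-O(n\log(2\Delta))$.

\begin{corollary}\label{cor:delta}
For any integer $1\le\Delta=\Delta(n)<n$, almost all $n$-vertex graphs of maximum degree at most $\Delta$ have local boxicity at least $(1-o(1))\lambda(n,\Delta)$.
\end{corollary}

\begin{proof}
Let $\Delta'=\min\{\Delta,\lfloor n/2\rfloor\}$, and count the $\Delta'$-regular graphs on $2\lfloor n/2\rfloor$ vertices. Since $\log(2\Delta')=o(\Delta'\log(n/\Delta'))$, the logarithm of the size of our class is at least $(\frac12-o(1))n^2h(\min\{\Delta/n,\frac12\})$. Now apply Corollary~\ref{cor:lower} with $m=\lfloor\Delta n/2\rfloor$.
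\end{proof}

\section{Local boxicity and maximum degree}\label{sec:deg}

In this section $\Delta$ is a sufficiently large integer, and $G$ is a graph of maximum degree at most $\Delta$ on $n>\Delta$ vertices. All implicit constants are absolute. Let $L=\log\Delta$, let $q$ be an odd integer with $|q-\Delta/L^4|\le1$, and set
\[
t=\Big(1+\frac1L\Big)\frac\Delta q=\Theta(L^4),\qquad\theta=\frac{\log(n/\Delta)}{\log n}.
\]

We will make each vertex responsible for a part of the graph containing about half of its neighbors. As in~\cite{KPSS}, this is done with a regular tournament on the classes of a partition. We then show that a vertex can be separated from its non-neighbors in that part at a cost of about $\theta$ per neighbor.

\begin{lemma}\label{lem:partition}
There is a partition $(V_i)_{i\in\mathbb Z_q}$ of $V(G)$ such that $|V_i|\le tn/\Delta$ and $|N(v)\cap V_i|\le t$ for all $i$ and $v$.
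\end{lemma}

\begin{proof}
Split $V(G)$ into groups of sizes between $\Delta$ and $2\Delta$. Put each vertex in a uniformly random class, independently. A neighborhood is bad if it has more than $t$ vertices in some class, and a group $\Gamma$ is bad if it has more than $t|\Gamma|/\Delta$ vertices in some class. By Lemma~\ref{lem:chernoff}, each of these sets is bad with probability at most $q\exp(-\Delta/(3qL^2))\le\exp(-L^2/4)$. Each set meets at most $2\Delta(\Delta+1)$ others. By Lemma~\ref{lem:LLL}, with positive probability no set is bad.
\end{proof}

The next lemma is the core of the construction. A classical way to isolate one element of a set is to use an order and its reverse, see~\cite{FK,SW}. This takes two endpoints, so two intervals can isolate two elements, provided that the two sets have no edge between them. We let the same intervals also test some bits of the labels of further neighbors.

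\begin{lemma}\label{lem:core}
Let $r,\ell,b$ be positive integers with $r$ even. Let $A,C_1,\dots,C_r$ be disjoint vertex sets, with no edge between $C_i$ and $C_j$ for $i\ne j$, and let $C=\bigcup_iC_i$. Suppose that there are maps $f:C\to\{0,1\}^\ell$ and $f_1,\dots,f_r:A\to\{0,1\}^\ell$ such that
\begin{itemize}
\item adjacent vertices of $C$ have the same image under $f$, and
\item $v\in A$ and $u\in C_i$ are adjacent if and only if $f(u)=f_i(v)$.
\end{itemize}
Then the non-edges between $A$ and $C$ can be separated by at most $r2^b$ axes with supports in $A\cup C$, so that each vertex of $A$ has load at most $\frac{r\ell}{\ell+b}+2$.
\end{lemma}

\begin{proof}
Let $a$ be the least even integer with $a\ge r\ell/(\ell+b)$. Then $a\le r$ and $(r-a)\ell\le ab$. So we can partition the pairs $(i,k)$ with $a<i\le r$ and $k\in[\ell]$ into $a$ possibly empty sets $T_{j,\sigma}$ of size at most $b$, indexed by $j\in[a/2]$ and $\sigma\in\{\sigma_+,\sigma_-\}$. Here $\sigma_+:\{0,1\}^\ell\to[2^\ell]$ is a bijection and $\sigma_-=2^\ell+1-\sigma_+$.

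For each $j$, each $\sigma$ and each word $w\in\{0,1\}^{T_{j,\sigma}}$, define an axis as follows.
\begin{itemize}
\item A vertex $u\in C_{2j-1}$ is placed at the point $-\sigma(f(u))$.
\item A vertex $u\in C_{2j}$ is placed at the point $\sigma(f(u))$.
\item A vertex $u\in C_i$ with $i>a$ is in the support if $f(u)_k\ne w_{i,k}$ for some $k$ with $(i,k)\in T_{j,\sigma}$. It is then placed at the point $2^\ell+1$.
\item A vertex $v\in A$ is in the support if $f_i(v)_k=w_{i,k}$ for all $(i,k)\in T_{j,\sigma}$. Its interval is then $[-\sigma(f_{2j-1}(v)),\,\sigma(f_{2j}(v))]$.
\end{itemize}
No other vertex is in the support.

No edge is separated. Indeed, the intervals of the vertices of $A$ all contain $0$, and adjacent vertices of $C$ in the support are at the same point. If $v\in A$ is in the support, then its neighbors in $C_{2j-1}\cup C_{2j}$ are at the endpoints of its interval, and none of its neighbors is at $2^\ell+1$.

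For each $(j,\sigma)$, a vertex $v\in A$ is in the support for exactly one word $w$, so its load is $a$. Let $u\in C_i$ be a non-neighbor of $v$, so that $f(u)\ne f_i(v)$. If $i\le a$, then $\sigma(f(u))>\sigma(f_i(v))$ for one of the two choices of $\sigma$, and $u,v$ are separated by an axis of index $(\lceil i/2\rceil,\sigma)$. If $i>a$, then $f(u)_k\ne f_i(v)_k$ for some $k$, and they are separated by an axis of index $(j,\sigma)$, where $(i,k)\in T_{j,\sigma}$.
\end{proof}

We now reduce a whole class of the partition to this situation, by means of a small family of hash functions.

\begin{lemma}\label{lem:class}
Let $A,B\subseteq V(G)$ be disjoint. Suppose that $|B|\le tn/\Delta$ and that every vertex of $G$ has at most $t$ neighbors in $B$. Then the non-edges between $A$ and $B$ can be separated by axes with supports in $A\cup B$, so that the loads are at most $(\theta+O(L^{-1/3}))t$ on $A$ and $O(\Delta/L)$ on $B$.
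\end{lemma}

\begin{proof}
Set $K=\lceil(t+1)^4\rceil$, $s=\lceil5L\rceil$, and
\[
r=2\lceil L^{1/3}\rceil,\qquad b=\lfloor L-\sqrt L\rfloor,\qquad\ell=\lceil\log(tn/\Delta+1)\rceil.
\]
For $v\in A$, let $X_v=N(v)\cap B$ and $Y_v=N[X_v]\cap B$, so that $|Y_v|\le t(t+1)$. Take $s$ independent uniformly random maps $B\to[K]$, whose values we call colors. Each is injective on $Y_v$ with probability at least $\frac12$. So the event that none is injective on $Y_v$ has probability at most $\Delta^{-5}$. If $Y_v$ meets $Y_{v'}$, then $v$ and $v'$ are at distance at most $4$, so this event is mutually independent of all but at most $2\Delta^4$ of the others. By Lemma~\ref{lem:LLL}, we can fix the $s$ maps so that for each $v\in A$ one of them, denoted by $\varphi_v$, is injective on $Y_v$.

For each $v\in A$, partition $[K]$ into at most $\lceil t/r\rceil$ intervals of integers, each containing at most $r$ elements of $\varphi_v(X_v)$. For each of these intervals $I$, call $(\varphi_v,I,I\cap\varphi_v(X_v))$ a \emph{pattern} of $v$. The number of distinct patterns, over all $v\in A$, is at most
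\[
sK^2(K+1)^r=2^{O(L^{1/3}\log L)}.
\]

Fix a pattern $(\varphi,I,S)$, and let $A'$ be the set of vertices of $A$ having this pattern. It suffices to separate the non-edges between $A'$ and $\varphi^{-1}(I)$, for every pattern. No edge joins $A'$ to $\varphi^{-1}(I\setminus S)$, so a single axis deals with this set.

Let $C=\varphi^{-1}(S)$. We claim that for $v\in A'$, the set $X_v\cap C$ is a union of components of $G[C]$. Let $x\in X_v\cap C$, and let $y\in C$ be adjacent to $x$. Then $y\in Y_v$. Also $\varphi(y)\in S\subseteq\varphi(X_v)$. As $\varphi$ is injective on $Y_v$, we get $y\in X_v$, as claimed.

For $i\in[r]$, let $C_i$ be the union of the components of $G[C]$ whose least color is the $i$-th element of $S$, with $C_i=\varnothing$ for $i>|S|$. No edge joins two different sets $C_i$. By the claim and the injectivity of $\varphi$ on $X_v$, the set $X_v\cap C_i$ is either empty or a single component. Give the components distinct non-zero labels in $\{0,1\}^\ell$, and let $f(u)$ be the label of the component of $u$. Let $f_i(v)$ be the label of $X_v\cap C_i$, or zero if this set is empty. Then Lemma~\ref{lem:core} applies to $A',C_1,\dots,C_r$.

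Each pattern contributes at most $r2^b+1$ axes. The total number of axes is thus at most $2^{L-\sqrt L+O(L^{1/3}\log L)}=O(\Delta/L)$, which bounds the loads on $B$. A vertex of $A$ has load at most
\[
\Big\lceil\frac tr\Big\rceil\Big(\frac{r\ell}{\ell+b}+3\Big)\le(t+r)\Big(\frac{\ell}{\ell+b}+\frac3r\Big).
\]
Finally, $\ell=\log(n/\Delta)+O(\log L)$ and $\ell+b=\log n+O(\sqrt L)$. As $\log n\ge L$, we have $\ell/(\ell+b)=\theta+O(L^{-1/2})$, and the bound on $A$ follows.
\end{proof}

Fix the partition given by Lemma~\ref{lem:partition}. For $v\in V_i$, let
\[
R(v)=V_{i+1}\cup\dots\cup V_{i+(q-1)/2}.
\]
If $u$ and $v$ lie in different classes, then $u\in R(v)$ or $v\in R(u)$. By Theorem~\ref{thm:EL}, the non-edges inside the classes can be separated with loads $O(t)$.

\begin{corollary}\label{cor:upper}
We have $\lbox(G)\le(\theta+O(L^{-1/3}))\Delta/2$.
\end{corollary}

\begin{proof}
For each $j$, apply Lemma~\ref{lem:class} with $B=V_j$ and $A=V_{j-1}\cup\dots\cup V_{j-(q-1)/2}$. Each vertex lies once in $B$ and $(q-1)/2$ times in $A$. Hence
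\[
\lbox(G)\le\tfrac12qt\big(\theta+O(L^{-1/3})\big)+O(\Delta/L)+O(t),
\]
and $qt=(1+1/L)\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\theta\le1$, the upper bound follows from Corollary~\ref{cor:upper} for large $\Delta$, and from Theorem~\ref{thm:EL} for bounded $\Delta$. For fixed $\Delta\ge1$ we have $\lambda(n,\Delta)\to\Delta/2$. By Corollary~\ref{cor:delta}, almost all graphs of maximum degree at most $\Delta$ have local boxicity greater than $(\Delta-1)/2$, and hence at least $\Delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bound is Corollary~\ref{cor:delta}. If $\theta\ge L^{-1/4}$, then $\Delta\le n/2$, and $h(p)\ge p\log(1/p)$ gives $\lambda(n,\Delta)\ge\theta\Delta/2$. The upper bound then follows from Corollary~\ref{cor:upper}.

Suppose that $\theta<L^{-1/4}$, so that $L=(1-o(1))\log n$. Apply Lemma~\ref{lem:blocks} to the blocks $V_i$ and the sets $R(v)$ above, with $\beta=\lceil tn/\Delta\rceil=n^{o(1)}$ and
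\[
b=L-3\log\beta-2\log L=(1-o(1))\log n.
\]
The set $R(v)$ has at most $(1+1/L)n/2$ vertices, of which at most $(1+1/L)\Delta/2$ lie in $N[v]$. By~\eqref{eq:super} and~\eqref{eq:mono},
\[
\lbox(G)\le\frac{(1+1/L)n}{2b}\,h\big(\min\{\tfrac\Delta n,\tfrac12\}\big)+q+\frac{2\Delta}{L^2}+O(t).
\]
This is $(1+o(1))\lambda(n,\Delta)$, because $\lambda(n,\Delta)\ge\Delta/(2\log n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gnp}}\label{sec:gnp}

When $np$ grows slowly, the maximum degree of $\mathcal G(n,p)$ is much larger than $np$. The next lemma shows that the vertices of large degree are harmless.

\begin{lemma}\label{lem:high}
Fix $\eps\in(0,1)$, and let $G\in\mathcal G(n,p)$ with $d=np\to\infty$. Let $W$ be the set of vertices of degree more than $(1+\eps)d$. Then a.a.s.\ every component of $G[N[W]]$ contains at most one cycle.
\end{lemma}

\begin{proof}
If $d\ge\ln^2n$, then $W$ is a.a.s.\ empty by Lemma~\ref{lem:chernoff}. Assume that $d<\ln^2n$, and let $k=\lceil24\ln n/(\eps^2d)\rceil$. Note that $k\ln d=o(\ln n)$. We show that a.a.s.
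\begin{enumerate}
\item[(i)] every set of $s\le3k+4$ vertices spans at most $s$ edges, and
\item[(ii)] no tree of $G$ with at most $3k$ vertices contains $k$ vertices of $W$.
\end{enumerate}
The expected number of sets violating (i) is at most
\[
\sum_{s\le3k+4}\Big(\frac{en}s\Big)^s\Big(\frac{esp}2\Big)^{s+1}\le\sum_{s\le3k+4}\frac{s(e^2d)^{s+1}}{n}=n^{-1+o(1)}.
\]
If (i) holds and (ii) fails, then some $k$ vertices of a tree with at most $3k$ vertices send at least $(1+\eps)dk-6k\ge(1+\eps/2)dk$ edges to vertices outside the tree. These edges are independent of the edges of the tree. By Lemma~\ref{lem:chernoff}, the expected number of such configurations is at most
\[
\sum_{s\le3k}\binom ns s^{s-2}p^{s-1}2^se^{-\eps^2dk/12}\le3kn(2ed)^{3k}e^{-\eps^2dk/12}=ne^{-(1-o(1))\eps^2dk/12}=o(1).
\]

Assume (i) and (ii), and let $C$ be a component of $G[N[W]]$. The set $W\cap C$ dominates $C$. Grow a tree $T$ from a vertex of $W\cap C$ by repeatedly adding a shortest path in $C$ from $T$ to $(W\cap C)\setminus T$. Such a path has length at most $3$, since a vertex at distance $2$ from $T$ is dominated by a vertex of $W\cap C$ outside $T$. By (ii), the process ends with a tree $T$ that contains $W\cap C$ and has at most $3k$ vertices.

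Extend $T$ to a spanning tree of $C$ by attaching every other vertex to $T$ as a leaf. If two edges of $C$ lay outside this spanning tree, then their ends together with $V(T)$ would violate (i). So $C$ has at most one cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
The number $m$ of edges of $G$ is a.a.s.\ $(1+o(1))p\binom n2$. Given such a value of $m$, the graph $G$ is uniform among the graphs on $[n]$ with $m$ edges. By~\eqref{eq:binom}, the logarithm of their number is $(\frac12+o(1))n^2h(p)$. So Corollary~\ref{cor:lower} gives the lower bound.

For the upper bound, fix $\eps\in(0,1)$ and let $W$ be as in Lemma~\ref{lem:high}. Apply Theorem~\ref{thm:all} to $G-W$, padded with isolated vertices. By concavity of $h$,
\[
\lbox(G-W)\le(1+\eps+o(1))\frac{n\,h(p)}{2\log n}.
\]
The graph $G[N[W]]$ is a.a.s.\ outerplanar, and outerplanar graphs have boxicity at most $2$~\cite{Sch}. Any non-edge lying in neither of these two subgraphs is separated by the axis $(W\mid V(G)\setminus N[W])$. Thus a.a.s.\ $\lbox(G)\le\lbox(G-W)+3$. As $nh(p)/\log n\to\infty$ and $\eps$ is arbitrary, the theorem follows.
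\end{proof}

\section{Local boxicity, number of edges and genus}\label{sec:edges}

In the next two proofs we use Lemma~\ref{lem:blocks} with
\begin{equation}\label{eq:param}
\beta=\lceil\log^4m\rceil,\qquad b=\tfrac12\log m-14\log\log m,
\end{equation}
and with $O(\sqrt m/\log^2m)$ blocks. The last two terms in the bound of that lemma are then $O(\sqrt m/\log^2m)$. We first show that only $O(\sqrt m)$ vertices matter.

\begin{lemma}\label{lem:reduce}
For every $\eps>0$ there is $M$ such that, for all large $m$, every graph $G$ with at most $m$ edges has a set $T$ of at most $M\sqrt m$ vertices with
\[
\lbox(G)\le\lbox(G[T])+\eps\frac{\sqrt m}{\log m}.
\]
\end{lemma}

\begin{proof}
Let $\delta>0$ be a small constant and let $D_0=\sqrt m/\log^2m$. Let $T$ and $V'$ be the sets of vertices of degree at least $\delta\sqrt m$ and at least $D_0$, respectively. Then $|T|\le2\sqrt m/\delta$ and $|V'|\le2m/D_0$. List $V'$ by non-increasing degree and cut it into consecutive blocks of size $\beta$, the last one possibly smaller.

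Let $R(v)=\varnothing$ for $v\in T$, and $R(v)=V'$ for $v\notin V'$. For $v\in V'\setminus T$, let $R(v)$ be the union of the block of $v$ and all earlier blocks. If $v\notin T$ and $D=\max\{\deg v,D_0\}$, then $|R(v)|\le2m/D+\beta\le3m/D$ and $|N[v]|\le2D$. So~\eqref{eq:mono} gives
\[
H(v,R(v))=O(D^{1/2}m^{1/4})=O(\sqrt{\delta m}).
\]
By~\eqref{eq:super} and Lemma~\ref{lem:blocks}, all non-edges $uv$ with $u\in R(v)$ can be separated with loads $O(\sqrt{\delta m}/\log m)$. Every other non-edge lies in $G[T]$ or in $G-V'$, and $\lbox(G-V')=O(D_0)$ by Theorem~\ref{thm:EL}. It remains to take $\delta$ small enough and $M=2/\delta$.
\end{proof}

On the remaining vertices, we balance the loads with the help of the regularity lemma.

\begin{lemma}\label{lem:dense}
For fixed $M$, every graph with at most $m$ edges and at most $M\sqrt m$ vertices has local boxicity at most $(\sqrt2\,\gamma+o(1))\sqrt m/\log m$.
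\end{lemma}

\begin{proof}
By adding isolated vertices, we may assume that there are $n=\lfloor M\sqrt m\rfloor$ vertices. Fix $\eps\in(0,1)$. Choose $0<\eta\le\eps^2/8$ such that $|h(x)-h(y)|\le\eps^2/2$ whenever $|x-y|\le\eta$.

Szemer\'edi's regularity lemma~\cite{Sze} gives a partition $V_0,V_1,\dots,V_k$, where $k\ge1/\eta$ is bounded in terms of $\eta$, such that $|V_0|\le\eta n$, the other parts have a common size $N\le\eta n$, and all but at most $\eta k^2$ pairs $\{V_i,V_j\}$ with $i,j\ge1$ are $\eta$-regular. Let $p_{ij}$ be the edge density between $V_i$ and $V_j$. We only use the standard fact that in an $\eta$-regular pair, all but at most $2\eta N$ vertices of $V_i$ have between $(p_{ij}-\eta)N$ and $(p_{ij}+\eta)N$ neighbors in $V_j$.

Give the pair $\{i,j\}\subseteq[k]$ the weight $w_{ij}=Nh(p_{ij})$. For $v\in V_i$ with $i\ge1$, let
\[
\xi(v)=\sum_{j\in[k]\setminus\{i\}}|H(v,V_j)-w_{ij}|.
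\]
Then $\sum_v\xi(v)\le(\eps^2/2+4\eta)k^2N^2\le\eps^2n^2$. Let $Z$ consist of $V_0$ and the vertices with $\xi(v)>\eps n$, so that $|Z|\le2\eps n$.

Let $\mu=\gamma\sqrt{m/2}$. We claim that each pair $\{i,j\}$ can be assigned to $i$ or to $j$ so that every index receives total weight at most $\mu+N$. For $I\subseteq[k]$, the definition of $\gamma$ and the Cauchy--Schwarz inequality give
\[
\sum_{\{i,j\}\subseteq I}w_{ij}\le\gamma\sum_{\{i,j\}\subseteq I}\sqrt{N^2p_{ij}}\le\gamma\sqrt{\tbinom{|I|}2m}\le\mu|I|.
\]
By the fractional form of Hall's theorem, each weight $w_{ij}$ can be shared between $i$ and $j$ so that every index receives at most $\mu$. We round as in~\cite{LST}. Choose a sharing with as few pairs as possible in which both shares are positive. These pairs form a forest, since shifting weight around a cycle would remove one of them without changing any total. Root each tree of the forest, and assign each of its pairs to the end farther from the root. Every index gains at most one pair, of weight at most $N$. This proves the claim.

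Cut each of the sets $Z,V_1\setminus Z,\dots,V_k\setminus Z$ into blocks of size at most $\beta$, using at most $n/\beta+k+1$ blocks. Let $R(v)=Z$ for $v\in Z$. For $v\in V_i\setminus Z$, let $R(v)$ be the union of $Z$, $V_i$ and the parts $V_j$ such that $\{i,j\}$ is assigned to $i$. For any two vertices $u,v$, we have $u\in R(v)$ or $v\in R(u)$. By~\eqref{eq:super}, applied separately inside $Z$ and inside each part, the sum of $H(v,B)$ over the blocks $B\subseteq R(v)$ is at most
\[
|Z|+N+(\mu+N+\eps n)\le\mu+5\eps n.
\]
By Lemma~\ref{lem:blocks} and~\eqref{eq:param}, the local boxicity is at most $(\sqrt2\,\gamma+10\eps M+o(1))\sqrt m/\log m$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

Let $p_0$ satisfy $h(p_0)=\gamma\sqrt{p_0}>0$. Since $h(p)=h(1-p)$, we have $p_0\le\frac12$.

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
The upper bound follows from Lemmas~\ref{lem:reduce} and~\ref{lem:dense}. For the lower bound, let $n=\lceil\sqrt{2m/p_0}\rceil$. By~\eqref{eq:binom} and Corollary~\ref{cor:lower}, almost all graphs on $[n]$ with $m$ edges have local boxicity at least
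\[
(1-o(1))\frac{n\,h(p_0)}{2\log n}=(\sqrt2\,\gamma-o(1))\frac{\sqrt m}{\log m}.\qedhere
\]
\end{proof}

For graphs on surfaces we need two more results.

\begin{theorem}[\cite{Esp}]\label{thm:esp}
Every graph $G$ of Euler genus at most $g$, where $g\ge1$, has a set $X$ of at most $60g$ vertices such that $G-X$ has boxicity at most $5$.
\end{theorem}

\begin{theorem}[\cite{AG}]\label{thm:AG}
For fixed $p\in(0,1)$, the orientable genus of $G\in\mathcal G(n,p)$ is a.a.s.\ $(1+o(1))pn^2/12$. In particular, its Euler genus is a.a.s.\ at most $(1+o(1))pn^2/6$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Fix $\eps\in(0,1)$ and let $n=\lfloor(1-\eps)\sqrt{6g/p_0}\rfloor$. By Theorems~\ref{thm:AG} and~\ref{thm:gnp}, a graph in $\mathcal G(n,p_0)$ a.a.s.\ has Euler genus at most $g$ and local boxicity $(1-\eps+o(1))\sqrt6\,\gamma\sqrt g/\log g$. This gives the lower bound.

Now let $G$ have Euler genus at most $g$. By Euler's formula, a subgraph of $G$ with $N$ vertices has at most $3(N+g)$ edges, and at most $2(N+g)$ if it is bipartite. We start from the decomposition of Scott and Wood~\cite{SW}, also used in~\cite{EL}. Let $X$ be given by Theorem~\ref{thm:esp}. Let $Y$ be the set of vertices outside $X$ with at most two neighbors in $X$, and let $Z=V(G)\setminus(X\cup Y)$.

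Give the vertices of $X$ distinct binary labels of length $\ell=\lceil\log(60g)\rceil$. For each set $J\subseteq X$ defined by prescribing the bits in two (possibly equal) positions, take the axis $(J\mid Y\setminus N[J])$. If $x\in X$ and $y\in Y$ are non-adjacent, then two positions suffice to distinguish $x$ from all neighbors of $y$ in $X$, so one of these axes separates $x$ and $y$. Therefore
\[
\lbox(G)\le5+4\ell^2+\lbox(G[X\cup Z]).
\]

Counting the edges between $X$ and $Z$ gives $3|Z|\le2(|X|+|Z|+g)$, so $|Z|\le122g$. Hence $G[X\cup Z]$ has at most $549g$ edges. By Lemma~\ref{lem:reduce}, there is a set $T$ of $O_\eps(\sqrt g)$ vertices such that
\[
\lbox(G[X\cup Z])\le\lbox(G[T])+\eps\frac{\sqrt g}{\log g}.
\]
The graph $G[T]$ has at most $3(|T|+g)=(3+o(1))g$ edges. By Lemma~\ref{lem:dense}, its local boxicity is at most $(\sqrt6\,\gamma+o(1))\sqrt g/\log g$. As $\eps$ is arbitrary, the upper bound follows.
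\end{proof}

\section{Conclusion and open problems}

Theorem~\ref{thm:main} leaves the second-order term undetermined. We have not tried to optimize the error term, and we know of no obstruction to the following.

\begin{question}
Does every graph of maximum degree $\Delta$ have local boxicity at most $\Delta/2+O(1)$?
\end{question}

Ragheb showed that a poset with comparability graph $G$ has local dimension at most $2\,\lbox(G)+1$, see~\cite{MM}. Our results thus bound the local dimension by $(1+o(1))\Delta$ when $G$ has maximum degree $\Delta$, and by $O(\sqrt m/\log m)$ when $G$ has $m$ edges.

\begin{question}
What is the asymptotic value of the largest local dimension of a poset whose comparability graph has maximum degree $\Delta$?
\end{question}

\end{document}
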